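\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Hi}{\mathcal H}
\newcommand{\F}{\mathscr F}
\newcommand{\Prog}{\mathscr P}
\newcommand{\Bor}{\mathscr B}
\newcommand{\Sol}{\mathscr R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\hz}{\prescript{}{0}{H}}
\newcommand{\nnn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
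\allowdisplaybreaks

\begin{document}

\title[Stochastic maximal regularity by freezing the frequency]{Stochastic maximal $L^p(L^q)$-regularity for second order systems by freezing the frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Agresti and Veraar on weighted $L^p(H^{\sigma,q})$-estimates for parabolic systems with gradient noise on the torus, whose coefficients are measurable in $(t,\omega)$ and H\"older continuous in space. The full range of parameters is covered, in divergence and in non-divergence form. We localize in frequency instead of in space. On narrow dyadic balls of frequencies the system becomes, at each point $x$, a stochastic differential equation in $\C^m$, and a unitary change of variables removes its multiplicative noise. The only result on SPDEs that we quote concerns the heat equation with additive noise. The argument also works on $\R^d$, with no condition on the coefficients at infinity.
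\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the parabolic system
\begin{equation}\label{eq:spde}
\begin{cases}
\dd u+\A u\,\dd t=f\,\dd t+\sum_{n\ge1}(\B_nu+g_n)\,\dd w^n_t,&\text{on }\T^d,\\
u(s)=u_s,&\text{on }\T^d,
\end{cases}
\end{equation}
in which $\A$ has order two, the $\B_n$ have order one, and the $w^n$ are independent standard Brownian motions. Under a stochastic parabolicity condition, $u$ should have two more derivatives than $f$ and one more than $g$. Estimates expressing this, in weighted $L^p$ in time and $H^{\sigma,q}$ in space, are the linear input for the theory of nonlinear SPDEs in critical spaces \cite{AV22,AVsurvey}. There it matters that $p$, $q$ and $\sigma$ can be chosen independently.

The $L^p$-theory of scalar equations is due to Krylov \cite{Kry99,Kry00}, and systems were studied in \cite{KL}. For time-independent $\A$ with a bounded $H^\infty$-calculus and $\B=0$, all $p>2$ and $q\ge2$ were reached in \cite{NVW12}, and weights in time were added in \cite{AV20}. Portal and Veraar \cite{PV} treated gradient noise with coefficients that are only measurable in $(t,\omega)$, provided that $p=q$ or that the coefficients do not depend on $x$. Agresti and Veraar \cite[Theorems 5.2 and 5.3]{AV24} then allowed both $p\neq q$ and H\"older dependence on $x$. Their proof starts from the $x$-independent theorem of \cite{PV} and freezes the coefficients in space. To this end they develop an abstract perturbation theorem, a gluing result for time intervals, paraproduct estimates and extension operators for the coefficients. Later results of this type follow the same route; see \cite[Section 3]{AVNS}, \cite[Appendix B]{Agr} and \cite[Section 2]{AS}.

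We prove the theorem of \cite{AV24} without the $x$-independent theorem and without localizing in space or time. Fix $\xi\in\R^d$ with $|\xi|\approx1$ and a small $\varepsilon>0$. Let $U_j$ be the part of $u$ with frequencies in the ball of centre $2^j\xi$ and radius $2^j\varepsilon$. On $U_j$ the gradient acts as multiplication by $\ii2^j\xi$, up to a relative error $\varepsilon$. So if $a_\xi(t,x)$ and $\ii b_{\xi,n}(t,x)$ are the principal symbols of $\A$ and $\B_n$ at $\xi$, then
\[
\dd U_j+4^ja_\xi U_j\,\dd t=F_j\,\dd t+\sum_{n\ge1}(\ii2^jb_{\xi,n}U_j+G_{j,n})\,\dd w^n_t,
\]
where $F_j$ and $G_j$ collect the data and the errors. Here $x$ is merely a parameter, and the multiplicative noise only rotates $U_j$. Undoing the rotation replaces $a_\xi$ by a unitary conjugate of $a_\xi-\frac12\sum_nb_{\xi,n}^2$, and stochastic parabolicity says exactly that this matrix is accretive. An elementary estimate follows, with a constant independent of $\varepsilon$. The errors are absorbed for each $\xi$ separately, before finitely many $\xi$ are added up. For this reason the case $p\ne q$ needs no extra work.

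Several ingredients are borrowed. The rotation is the trace left on one frequency by the random translation with which gradient noise is removed in \cite{Kry99,PV}. The subtraction of a stochastic convolution, which leaves a pathwise equation, is also used there. The duality argument in Lemma \ref{l:average} goes back to \cite[Section 3]{NVW12}. Dyadic commutator estimates are a standard tool \cite[Chapter 2]{BCD}, and so is the replacement of an operator by its symbol; for a recent use of the latter in proving necessary conditions for stochastic maximal regularity see \cite{LNVW}. As in \cite{AV22,AV24}, existence comes from the method of continuity and regularity in time is inherited from the heat equation. The contribution of this paper is the reduction of the a priori estimate to stochastic differential equations.

Here is the scalar case of the result, which is \cite[Theorem 1.2]{AV24}. It is contained in Theorem \ref{t:main}. The notation is explained in Section \ref{s:prelim}.

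\begin{theorem}\label{t:intro}
Let $p\in(2,\infty)$, $q\in[2,\infty)$ and $\kappa\in[0,\frac p2-1)$, or let $p=q=2$ and $\kappa=0$. Let $\sigma\in\R$, $T<\infty$ and
\[
\A u=-\sum_{\mu,\nu=1}^d\partial_\mu(a^{\mu,\nu}\partial_\nu u),\qquad \B_nu=\sum_{\nu=1}^db^\nu_n\partial_\nu u .
\]
Suppose that $a^{\mu,\nu}$ and $(b_n^\nu)_{n\ge1}$ are real, progressively measurable, and uniformly bounded in $C^\alpha(\T^d)$ and $C^\alpha(\T^d;\ell^2)$ for some $\alpha>|1+\sigma|$. Suppose also that the matrix $(a^{\mu,\nu}-\frac12\sum_nb^\mu_nb^\nu_n)_{\mu,\nu}$ is uniformly positive definite. Then \eqref{eq:spde} with $s=0$ has a unique strong solution for all adapted data for which the right-hand side below is finite, and
\begin{align*}
\|u\|_{L^p((0,T)\times\Omega,w_\kappa;H^{2+\sigma,q})}
&\lesssim\|u_0\|_{L^p(\Omega;B^{2+\sigma-2(1+\kappa)/p}_{q,p})}
+\|f\|_{L^p((0,T)\times\Omega,w_\kappa;H^{\sigma,q})}\\
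&\quad+\|g\|_{L^p((0,T)\times\Omega,w_\kappa;H^{1+\sigma,q}(\ell^2))}.
\end{align*}
\end{theorem}

Theorem \ref{t:main} adds systems, non-divergence form and regularity in time. Its proof also applies to the whole space and to symmetric noise coefficients (Remarks \ref{r:Rd} and \ref{r:sym}).

\section{Preliminaries}\label{s:prelim}

This section lists the results that we quote. Throughout, $\sigma\in\R$, $T\in(0,\infty)$, and
\begin{equation}\label{eq:pq}
p\in(2,\infty),\ q\in[2,\infty),\ \kappa\in[0,\tfrac p2-1),\qquad\text{or}\qquad p=q=2,\ \kappa=0.
\end{equation}
The Brownian motions are given on a filtered probability space $(\Omega,\mathscr A,(\F_t)_{t\ge0},\mathbb P)$ with progressive $\sigma$-algebra $\Prog$. A \emph{random field} is a $\Prog\otimes\Bor(\T^d)$-measurable function. We write $\Hi$ for a separable Hilbert space, and $|\cdot|$ for the norm of any such space.

\subsection{Function spaces and classical inequalities}
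Let $H^{r,q}$ and $B^r_{q,p}$ be the Bessel potential and Besov spaces on $\T^d=\R^d/\Z^d$. The target space is omitted when it is finite dimensional. Let $w^s_\kappa(t)=|t-s|^\kappa$ and $w_\kappa=w^0_\kappa$. As in \cite{AV24}, $H^{\theta,p}(s,T,w_\kappa^s;X)$ is the complex interpolation space $[L^p,W^{1,p}]_\theta$ between the weighted $X$-valued spaces on $(s,T)$. The space $\hz^{\theta,p}$ is defined in the same way from $\{h\in W^{1,p}:h(s)=0\}$.

Put $D=-\ii\nabla$ and $\Gamma=\{\xi\in\R^d:\frac12\le|\xi|\le2\}$. Fix $\varphi\in C_c^\infty(\R^d)$, supported in $\Gamma$, with $\sum_{j\in\Z}\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. Let $S_j=\varphi(2^{-j}D)$ for $j\ge1$ and $S_0=I-\sum_{j\ge1}S_j$. For $r\in\R$ and $\alpha>0$ one has (see \cite[Chapter 3]{ST})
\begin{equation}\label{eq:LP}
\|h\|_{H^{r,q}(\Hi)}\eqsim\|(2^{jr}S_jh)_{j\ge0}\|_{L^q(\ell^2(\Hi))},\qquad
\|S_jc\|_{L^\infty(\Hi)}\lesssim2^{-j\alpha}\|c\|_{C^\alpha(\Hi)}.
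\end{equation}

Let $\psi\in C_c^\infty(\R^d)$, $\zeta\in\R^d$ and $\rho>0$. The kernel of $\psi((D-\zeta)/\rho)$ has modulus $\rho^d|\check\psi(\rho y)|$. Hence this operator is dominated by a multiple of the Hardy--Littlewood maximal operator, uniformly in $\zeta$ and $\rho$. The Fefferman--Stein inequality \cite{FS} therefore gives
\begin{equation}\label{eq:FS}
\big\|\big(\psi((D-\zeta_j)/\rho_j)h_j\big)_j\big\|_{L^q(\ell^2(\Hi))}\le C(\psi,q,d)\,\|(h_j)_j\|_{L^q(\ell^2(\Hi))}
\end{equation}
for all $\zeta_j\in\R^d$ and $\rho_j>0$.

Let $M$ be the uncentred maximal operator in the time variable, acting for each $x$ separately. The weighted Fefferman--Stein inequality states that
\begin{equation}\label{eq:wFS}
M\text{ is bounded on }L^{p_1}(\R,w_\gamma;L^{q_1}(\T^d))
\end{equation}
if $p_1\in(1,\infty)$, $q_1\in(1,\infty]$ and $\gamma\in(-1,p_1-1)$. For $q_1\in\{p_1,\infty\}$ this follows from Muckenhoupt's theorem, and for the other $q_1$ by extrapolation; see \cite{AJ} and \cite[Chapter 3]{CMP}.

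Finally, for $\Hi$-valued random fields $G_n$ we have the Burkholder inequality in $L^q$ (see \cite[Section 3]{NVW07}):
\begin{equation}\label{eq:BDG}
\E\Big\|\sum_n\int_0^tG_n\,\dd w^n\Big\|^p_{L^q(\Hi)}\le C(p,q)\,\E\Big\|\Big(\int_0^t\sum_n|G_n|^2\,\dd t'\Big)^{1/2}\Big\|^p_{L^q}.
\end{equation}
Stochastic integrals that depend on $x$ are always taken in a jointly measurable version.

\subsection{Stochastic maximal regularity for the heat equation}
Let $0\le s<T$. By \emph{data} we mean $\R^m$-valued $u_s$, $f$ and $(g_n)_{n\geq1}$ such that $u_s$ is $\F_s$-measurable, $f$ and $g$ are progressively measurable, and
\begin{align*}
J&:=\|u_s\|_{L^p(\Omega;B^{2+\sigma-2(1+\kappa)/p}_{q,p})}+\|f\|_{L^p((s,T)\times\Omega,w^s_\kappa;H^{\sigma,q})}\\
&\qquad+\|g\|_{L^p((s,T)\times\Omega,w^s_\kappa;H^{1+\sigma,q}(\ell^2))}<\infty .
\end{align*}
A \emph{strong solution} of \eqref{eq:spde} is a progressively measurable $u$ such that, almost surely, $u\in L^2(s,T;H^{2+\sigma,q})$ and the integrated form of \eqref{eq:spde} holds in $H^{\sigma,q}$ for all $t\in[s,T]$.

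\begin{theorem}[Heat equation]\label{t:heat}
Let $s=0$, $\A=-\Delta$ and $\B=0$. For all data, \eqref{eq:spde} has a unique strong solution $u=\Sol(u_0,f,g)$. Its norms in
\[
L^p((0,T)\times\Omega,w_\kappa;H^{2+\sigma,q})\quad\text{and}\quad L^p(\Omega;C([0,T];B_{q,p}^{2+\sigma-2(1+\kappa)/p}))
\]
are at most $CJ$. If $p>2$, $t_0\in(0,T)$ and $\theta\in[0,\frac12)$, then so are its norms in
\[
L^p(\Omega;C([t_0,T];B_{q,p}^{2+\sigma-2/p}))\quad\text{and}\quad L^p(\Omega;H^{\theta,p}(0,T,w_\kappa;H^{2+\sigma-2\theta,q})).
\]
One may replace $H^{\theta,p}$ by $\hz^{\theta,p}$ if $u_0=0$ or $\theta<\frac{1+\kappa}p$. The constant $C$ depends only on $d,m,p,q,\kappa,\sigma,T$, and on $t_0$ or $\theta$ where these occur.
\end{theorem}

This is the result of \cite{NVW12,AV20} for the operator $1-\Delta$, in the form given in \cite[Theorem 3.7 and Proposition 3.10]{AV22}, together with the trace embedding \cite[Theorem 1.2]{ALV}. The assertion on $\hz^{\theta,p}$ uses that this space equals $H^{\theta,p}$ for $\theta<\frac{1+\kappa}p$, and equals $\{h\in H^{\theta,p}:h(0)=0\}$ for $\theta>\frac{1+\kappa}p$; see \cite{LMV} and \cite[Section 2.2]{AV22}.

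The borderline case $\theta=\frac{1+\kappa}p$, $u_0=0$ follows by interpolation. Take $\theta_1\in(\theta,\frac12)$, and put $\gamma=\theta/\theta_1$ and $Y=H^{2+\sigma-2\theta,q}$. Since $1-\Delta$ has bounded imaginary powers, the function $z\mapsto e^{(z-\gamma)^2}(1-\Delta)^{\theta-z\theta_1}u$ shows that $u$ belongs to $[L^p(Y),\hz^{\theta_1,p}(Y)]_\gamma$, with the required bound. By reiteration this space is $\hz^{\theta,p}(Y)$.

\section{An estimate for stochastic differential equations}

For $t\in(0,T]$ and a sequence $(F_j)_{j\ge1}$ of Hilbert space-valued random fields, set
\[
\nnn{(F_j)}_t:=\Big\|\Big(\sum_{j\ge1}|F_j|^2\Big)^{1/2}\Big\|_{L^p((0,t)\times\Omega,w_\kappa;L^q(\T^d))}.
\]
For $\lambda>0$ let $I_\lambda h(t)=\int_0^t\lambda e^{-\lambda(t-t')}h(t')\,\dd t'$.

\begin{lemma}\label{l:average}
For all $\lambda_j>0$ and $t\in(0,T]$,
\[
\nnn{((I_{\lambda_j}|F_j|^2)^{1/2})}_t\le C(p,q,\kappa)\,\nnn{(F_j)}_t .
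\]
\end{lemma}

\begin{proof}
For $p=q=2$ and $\kappa=0$ this is Fubini's theorem, so let $p>2$. Fix $\omega$ and put $h_j=|F_j|^2$. We have to show that $\|\sum_jI_{\lambda_j}h_j\|_E\lesssim\|\sum_jh_j\|_E$ for $E=L^{p/2}(0,t,w_\kappa;L^{q/2})$. This space is normed by
\[
E'=L^{(p/2)'}(0,t,w_\gamma;L^{(q/2)'}),\qquad\gamma=-\kappa/(\tfrac p2-1)\in(-1,0].
\]
Let $0\le\zeta\in E'$, extended by zero in time. The kernel of $I_\lambda$ is decreasing on $\R_+$ and has integral one, so $I_\lambda^*\zeta\le M\zeta$ for every $\lambda$. By \eqref{eq:wFS},
\[
\int_0^t\!\!\int_{\T^d}\zeta\sum_jI_{\lambda_j}h_j\le\int_0^t\!\!\int_{\T^d}M\zeta\sum_jh_j\lesssim\|\zeta\|_{E'}\Big\|\sum_jh_j\Big\|_E.\qedhere
\]
\end{proof}

The next proposition is the only place where parabolicity is used. It assumes no regularity in $x$.

\begin{proposition}\label{p:sde}
Let $a$ and $b_n$ be random fields with values in the $m\times m$ matrices, the $b_n$ being real and diagonal. Suppose that there are $c,L>0$ with
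\[
|a|+\sum_n|b_n|^2\le L,\qquad \operatorname{Re}(az,z)-\frac12\sum_n|b_nz|^2\ge c|z|^2\quad(z\in\C^m).
\]
Let $U_j$, $F_j$, $G_{j,n}$ be $\C^m$-valued random fields such that, for every $j\ge1$ and every $x$,
\begin{equation}\label{eq:sde}
\dd U_j+4^jaU_j\,\dd t=F_j\,\dd t+\sum_n(\ii2^jb_nU_j+G_{j,n})\,\dd w^n_t,\qquad U_j(0)=0 .
\end{equation}
Write $G_j=(G_{j,n})_{n\ge1}$. Then there is $C_0=C_0(p,q,\kappa,m,c,L)$ such that
\[
\nnn{(4^jU_j)}_t\le C_0\big(\nnn{(F_j)}_t+\nnn{(2^jG_j)}_t\big),\qquad t\in(0,T].
\]
\end{proposition}

\begin{proof}
The diagonal matrix $R_j(t)=\exp\big(-\ii2^j\sum_n\int_0^tb_n\,\dd w^n\big)$ is unitary and satisfies
\begin{equation}\label{eq:R}
\dd R_j=-\tfrac12\,4^j\sum_nR_jb_n^2\,\dd t-\ii2^j\sum_nR_jb_n\,\dd w^n_t .
\end{equation}
The covariation of $R_j$ and $U_j$ is $R_j\sum_n(4^jb_n^2U_j-\ii2^jb_nG_{j,n})\,\dd t$. By the product rule, $V_j=R_jU_j$ therefore solves
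\[
\dd V_j+4^j\tilde a_jV_j\,\dd t=R_j\Big(F_j-\ii2^j\sum_nb_nG_{j,n}\Big)\dd t+\sum_nR_jG_{j,n}\,\dd w^n_t,
\]
where $\tilde a_j=R_j(a-\frac12\sum_nb_n^2)R_j^*$. Note that $|\tilde a_j|\le L$ and $\operatorname{Re}(\tilde a_jz,z)\ge c|z|^2$.

The remaining noise is carried by
\[
Z_j(t)=\sum_n\int_0^te^{-4^j(t-t')}R_j(t')G_{j,n}(t')\,\dd w^n_{t'}.
\]
Since $|R_jG_j|=|G_j|$, the quadratic variation that enters \eqref{eq:BDG} for $4^jZ_j(t)$ is $\frac12I_{2\cdot4^j}|2^jG_j|^2(t)$. Apply \eqref{eq:BDG} with $\Hi=\ell^2(\C^m)$ at each time, integrate against $w_\kappa$, and use Lemma \ref{l:average}. This gives
\begin{equation}\label{eq:Z}
\nnn{(4^jZ_j)}_t\lesssim\nnn{((I_{2\cdot4^j}|2^jG_j|^2)^{1/2})}_t\lesssim\nnn{(2^jG_j)}_t .
\end{equation}

The difference $Y_j=V_j-Z_j$ vanishes at time zero and solves, path by path,
\[
Y_j'+4^j\tilde a_jY_j=\Phi_j:=R_j\Big(F_j-\ii2^j\sum_nb_nG_{j,n}\Big)+4^j(1-\tilde a_j)Z_j .
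\]
With $\lambda_j=c4^j$ we find
\[
(|Y_j|^2)'\le-2\lambda_j|Y_j|^2+2|\Phi_j||Y_j|\le-\lambda_j|Y_j|^2+\lambda_j^{-1}|\Phi_j|^2 ,
\]
and hence $\lambda_j|Y_j|\le(I_{\lambda_j}|\Phi_j|^2)^{1/2}$. Moreover $|\Phi_j|\lesssim|F_j|+2^j|G_j|+4^j|Z_j|$. Since $|U_j|\le|Y_j|+|Z_j|$, Lemma \ref{l:average} and \eqref{eq:Z} finish the proof.
\end{proof}

\section{Pointwise multiplication and localization in frequency}

Two lemmas control the errors made in passing from \eqref{eq:spde} to \eqref{eq:sde}. By the first, moving a dyadic multiplier past a coefficient costs only a term of lower order.

\begin{lemma}\label{l:comm}
Let $r\in\R$, $\alpha>|r|$ and $0<\delta<\gamma:=\min\{1,\alpha-|r|\}$, and let $c\in C^\alpha(\T^d;\Hi)$. Then multiplication by $c$ extends from the trigonometric polynomials to $H^{r,q}$, and
\begin{equation}\label{eq:mult}
\|ch\|_{H^{r,q}(\Hi)}\lesssim\|c\|_{C^\alpha}\|h\|_{H^{r,q}} .
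\end{equation}
If $\psi\in C_c^\infty(\R^d)$ is supported in $\Gamma$ and $Q_j=\psi(2^{-j}D)$, then for $h\in H^{r,q}$,
\begin{equation}\label{eq:comm}
\sum_{j\ge1}2^{jr}\|[Q_j,c]h\|_{L^q(\Hi)}\lesssim_\psi\|c\|_{C^\alpha}\|h\|_{H^{r-\delta,q}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\|c\|_{C^\alpha}=1$, let $h$ be a trigonometric polynomial, and put $h_k=S_kh$. We include $j=0$ by setting $Q_0=S_0$. We claim that, with $N=\max\{j,k\}$,
\begin{equation}\label{eq:block}
2^{jr}\|[Q_j,c]h_k\|_{L^q}\lesssim2^{-\gamma N}2^{kr}\|h_k\|_{L^q},\qquad j,k\ge0 .
\end{equation}
If $|j-k|\le2$, this follows from the $\gamma$-H\"older continuity of $c$ and the formula
\[
[Q_j,c]h_k(x)=\int_{\R^d}\check\psi(y)\big(c(x-2^{-j}y)-c(x)\big)h_k(x-2^{-j}y)\,\dd y ,
\]
in which the kernel of $S_0$ replaces $\check\psi$ when $j=0$. If $|j-k|\ge3$, then the frequencies of $h_k$ are at distance at least $2^{N-2}$ from the support of the symbol of $Q_j$. Thus $Q_jh_k=0$, and $Q_j(h_kS_lc)=0$ for $l<N-3$. By \eqref{eq:LP},
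\[
\|[Q_j,c]h_k\|_{L^q}=\Big\|Q_j\Big(h_k\sum_{l\ge N-3}S_lc\Big)\Big\|_{L^q}\lesssim2^{-\alpha N}\|h_k\|_{L^q}.
\]
As $2^{(j-k)r}\le2^{N|r|}$, the claim follows.

Now $2^{kr}\|h_k\|_{L^q}\lesssim2^{\delta N}\|h\|_{H^{r-\delta,q}}$ and $\sum_{j,k\ge0}2^{-(\gamma-\delta)N}<\infty$. So \eqref{eq:block} gives \eqref{eq:comm}, with the term $j=0$ included. Taking $Q_j=S_j$ and writing $S_j(ch)=cS_jh+[S_j,c]h$, we obtain \eqref{eq:mult} from \eqref{eq:LP}. Both estimates extend to $H^{r,q}$ by density.
\end{proof}

The second lemma is a form of Bernstein's inequality. What matters is that its constant is independent of $\varepsilon$.

\begin{lemma}\label{l:bern}
Let $\xi\in\Gamma$ and $\varepsilon\in(0,1]$. If each $h_j$ has its frequencies in the ball $B(2^j\xi,2^j\varepsilon)$, then for $1\le\mu,\nu\le d$,
\begin{multline*}
\|((2^{-j}D_\nu-\xi_\nu)h_j)_j\|_{L^q(\ell^2)}+\|((4^{-j}D_\mu D_\nu-\xi_\mu\xi_\nu)h_j)_j\|_{L^q(\ell^2)}\\
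\le C(d,q)\,\varepsilon\,\|(h_j)_j\|_{L^q(\ell^2)} .
\end{multline*}
\end{lemma}

\begin{proof}
Fix $\phi_\nu\in C_c^\infty(\R^d)$ with $\phi_\nu(\eta)=\eta_\nu$ for $|\eta|\le1$. On $h_j$ the operator $L_{j,\nu}=2^{-j}D_\nu-\xi_\nu$ coincides with $\varepsilon\phi_\nu((D-2^j\xi)/(2^j\varepsilon))$. Hence \eqref{eq:FS} bounds the first term. For the second, apply this bound to each term of
\[
4^{-j}D_\mu D_\nu-\xi_\mu\xi_\nu=L_{j,\mu}L_{j,\nu}+\xi_\mu L_{j,\nu}+\xi_\nu L_{j,\mu}.\qedhere
\]
\end{proof}

\section{Main result}

\subsection{Assumptions}
From now on, repeated indices $\mu,\nu$ are summed from $1$ to $d$. For $\R^m$-valued $u$ let $\B_nu=b_n^\nu\partial_\nu u$, and let
\begin{align*}
\A u&=-\partial_\mu(a^{\mu,\nu}\partial_\nu u),& \sigma_\A&=1+\sigma&&\text{(divergence form), or}\\
\A u&=-a^{\mu,\nu}\partial_\mu\partial_\nu u,& \sigma_\A&=\sigma&&\text{(non-divergence form).}
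\end{align*}
For $\xi\in\R^d$ put $a_\xi=a^{\mu,\nu}\xi_\mu\xi_\nu$ and $b_{\xi,n}=b_n^\nu\xi_\nu$. The following hypotheses are those of \cite[Section 5.1]{AV24}, written in matrix notation.

\begin{assumption}\label{ass}
Let $m,d\ge1$, $\sigma\in\R$ and $0\le s<T<\infty$, and let \eqref{eq:pq} hold.
\begin{enumerate}
\item The $a^{\mu,\nu}$ and $b_n^\nu$ are $\R^{m\times m}$-valued random fields, and the $b_n^\nu$ are diagonal.
\item There are $\alpha>|1+\sigma|$, $\beta>|\sigma_\A|$ and $K>0$ such that, a.s.\ for all $t\in(s,T)$ and all $\mu,\nu$,
\[
\|a^{\mu,\nu}(t,\cdot)\|_{C^\beta(\T^d)}+\|(b_n^\nu(t,\cdot))_{n\ge1}\|_{C^\alpha(\T^d;\ell^2)}\le K .
\]
\item There is $\vartheta>0$ such that, a.s.\ for all $t\in(s,T)$, $x\in\T^d$, $\xi\in\R^d$ and $\eta\in\R^m$,
\begin{equation}\label{eq:parab}
a_\xi(t,x)\eta\cdot\eta-\frac12\sum_{n\ge1}|b_{\xi,n}(t,x)\eta|^2\ge\vartheta|\xi|^2|\eta|^2 .
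\end{equation}
\end{enumerate}
\end{assumption}

By \eqref{eq:mult}, applied to each matrix entry, $\A$ and $\B=(\B_n)_{n\ge1}$ are uniformly bounded from $H^{2+\sigma,q}$ into $H^{\sigma,q}$ and $H^{1+\sigma,q}(\ell^2)$, respectively. By Pettis' theorem they preserve progressive measurability. After enlarging $K$ and decreasing $\vartheta$, we may suppose that $(-\Delta,0)$ satisfies the assumption with the same constants. Unless stated otherwise, constants below depend only on $d,m,p,q,\kappa,\sigma,\alpha,\beta,K,\vartheta$ and $T$.

\subsection{Statement of the main result}

\begin{theorem}[{\cite[Theorems 5.2 and 5.3]{AV24}}]\label{t:main}
Let Assumption \ref{ass} hold, with $\A$ in either form. For all data $(u_s,f,g)$, the system \eqref{eq:spde} has a unique strong solution $u$, and
\begin{align*}
\|u\|_{L^p((s,T)\times\Omega,w^s_\kappa;H^{2+\sigma,q})}&\le CJ,\\
\|u\|_{L^p(\Omega;C([s,T];B^{2+\sigma-2(1+\kappa)/p}_{q,p}))}&\le CJ.
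\end{align*}
For $p=q=2$ the last Besov space is $H^{1+\sigma,2}$. If $p>2$, then also
\begin{align*}
\|u\|_{L^p(\Omega;C([s+t_0,T];B^{2+\sigma-2/p}_{q,p}))}&\le C(t_0)J,&&t_0\in(0,T-s),\\
\|u\|_{L^p(\Omega;H^{\theta,p}(s,T,w^s_\kappa;H^{2+\sigma-2\theta,q}))}&\le C(\theta)J,&&\theta\in[0,\tfrac12),
\end{align*}
and $H^{\theta,p}$ may be replaced by $\hz^{\theta,p}$ if $u_s=0$ or $\theta<\frac{1+\kappa}p$. The constants do not depend on $(s,u_s,f,g)$.
\end{theorem}

For $s=0$ we abbreviate the norm of $L^p((0,t)\times\Omega,w_\kappa;H^{r,q})$, and that of its $\ell^2$-valued version, by $\|\cdot\|_{r,t}$. We also put $\|(f,g)\|=\|f\|_{\sigma,T}+\|g\|_{1+\sigma,T}$. The theorem rests on the following a priori estimate.

\begin{lemma}\label{l:apriori}
Let Assumption \ref{ass} hold with $s=0$. If $u$ is a strong solution of \eqref{eq:spde} with data $(0,f,g)$ and $\|u\|_{2+\sigma,T}<\infty$, then $\|u\|_{2+\sigma,T}\le C\|(f,g)\|$.
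\end{lemma}

The lemma is proved in Subsection \ref{ss:proof}. Granting it, we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{t:main}]
We may take $s=0$. Indeed, a shift in time leads to a problem on $(0,T-s)$. Extend it to $(0,T)$ by the pair $(-\Delta,0)$ and zero forcing. Restriction to $(0,T-s)$ increases none of the norms, so the constants will not depend on $s$.

\emph{Step 1: Existence and estimates.} On the Banach space of progressively measurable pairs $(f,g)$ with $\|(f,g)\|<\infty$, define for $\lambda\in[0,1]$ the bounded operator
\[
\mathcal T_\lambda(f,g)=\big(f+\lambda(\A+\Delta)v,\ g-\lambda\B v\big),\qquad v=\Sol(0,f,g).
\]
Then $v$ solves \eqref{eq:spde} for the pair $(\lambda\A-(1-\lambda)\Delta,\lambda\B)$ with forcing $\mathcal T_\lambda(f,g)$. Since $\lambda^2\le\lambda$, this pair satisfies Assumption \ref{ass} uniformly in $\lambda$. By Lemma \ref{l:apriori},
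\[
\|(f,g)\|\le\|\mathcal T_\lambda(f,g)\|+C\|v\|_{2+\sigma,T}\le C\|\mathcal T_\lambda(f,g)\| .
\]
As $\mathcal T_0=I$, the method of continuity \cite[Theorem 5.2]{GT} shows that $\mathcal T_1$ is invertible, with $\|\mathcal T_1^{-1}\|\le C$.

Given data $(u_0,f,g)$, set
\[
z=\Sol(u_0,0,0),\qquad(\tilde f,\tilde g)=\mathcal T_1^{-1}\big(f-(\A+\Delta)z,\ g+\B z\big),\qquad u=\Sol(u_0,\tilde f,\tilde g).
\]
Then $\tilde f=f-(\A+\Delta)u$ and $\tilde g=g+\B u$, so $u$ solves \eqref{eq:spde}. Since $\|(\tilde f,\tilde g)\|\le CJ$, all the estimates follow from Theorem \ref{t:heat}.

\emph{Step 2: Uniqueness.} Let $u$ be a strong solution with zero data. Because $H^{r,q}\hookrightarrow H^{r,2}$, we may take $p=q=2$ and $\kappa=0$. For $N\ge1$ let
\[
\tau=T\wedge\inf\Big\{t:\int_0^t\|u\|^2_{H^{2+\sigma,2}}\ge N\Big\},\qquad v=\Sol\big(0,-\one_{[0,\tau]}(\A+\Delta)u,\one_{[0,\tau]}\B u\big).
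\]
On $[0,\tau]$ the difference $u-v$ solves the deterministic heat equation with zero data, so its Fourier coefficients vanish there. Hence $v$ solves \eqref{eq:spde} with zero data for the pair that equals $(\A,\B)$ up to time $\tau$ and $(-\Delta,0)$ afterwards. Lemma \ref{l:apriori} gives $v=0$, so $u=0$ on $[0,\tau]$. Now let $N\to\infty$.
\end{proof}

\begin{remark}
In \cite{AV24} the estimate in $\hz^{\theta,p}$ is printed for all $u_s$ and $\theta$. It has to be read as in Theorem \ref{t:main}. Indeed, Hardy's inequality and interpolation give $\hz^{\theta,p}(w^s_\kappa)\hookrightarrow L^p(w^s_{\kappa-\theta p})$. For $\theta\ge\frac{1+\kappa}p$ the last weight is not integrable at $s$, so a continuous path in $\hz^{\theta,p}$ must vanish at $s$.
\end{remark}

\begin{remark}\label{r:Rd}
Compactness of $\T^d$ is used only in Step 2 above. The results of Section \ref{s:prelim} hold on $\R^d$, and in Lemma \ref{l:comm} one uses Schwartz functions with compactly supported Fourier transform instead of trigonometric polynomials. Thus Theorem \ref{t:main} holds on $\R^d$, with uniqueness in $L^p((s,T)\times\Omega,w_\kappa^s;H^{2+\sigma,q})$ given directly by Lemma \ref{l:apriori}. The coefficients need not have a limit as $|x|\to\infty$, which is required for $p\ne q$ in \cite[Remark 5.7]{AV24}.
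\end{remark}

\begin{remark}\label{r:sym}
It suffices that the matrices $b_n^\nu$ be symmetric. In the proof of Proposition \ref{p:sde}, define $R_j$ as the solution of \eqref{eq:R} with $R_j(0)=I$. It\^o's formula gives $\dd(R_jR_j^*)=0$, so $R_j$ is unitary, and nothing else changes. Symmetry plays the same role in the H\"older theory of \cite{DLZ}. It cannot simply be dropped, by the counterexample in \cite{KL}.
\end{remark}

\subsection{Proof of Lemma \ref{l:apriori}}\label{ss:proof}
Fix $t\in(0,T]$ and $0<\delta<\min\{1,\alpha-|1+\sigma|,\beta-|\sigma_\A|\}$. No constant below depends on $t$.

\emph{Step 1: Reduction to \eqref{eq:sde}.} Let $\xi\in\Gamma$, $\varepsilon\in(0,1]$ and $\chi\in C_c^\infty(B(\xi,\varepsilon))$. We write $C_\chi$ for constants that may also depend on $\chi$. For $j\ge1$ put
\[
P_j=\chi(2^{-j}D)S_j,\qquad U_j=2^{j\sigma}P_ju .
\]
By \eqref{eq:LP} and \eqref{eq:FS},
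\begin{equation}\label{eq:Pj}
\|(2^{jr}P_jh)_{j\ge1}\|_{L^q(\ell^2(\Hi))}\le C_\chi\|h\|_{H^{r,q}(\Hi)},\qquad r\in\{\sigma,1+\sigma,2+\sigma\}.
\end{equation}
In particular $\nnn{(4^jU_j)}_t<\infty$. We have
\[
P_j\A u=a^{\mu,\nu}D_\mu D_\nu P_ju+e_j,\qquad P_j\B_nu=\ii b_n^\nu D_\nu P_ju+e_{j,n},
\]
where $e_{j,n}=\ii[P_j,b_n^\nu]D_\nu u$ and
\[
e_j=\begin{cases}2^j\,[2^{-j}D_\mu P_j,a^{\mu,\nu}]D_\nu u&\text{in divergence form},\\
[P_j,a^{\mu,\nu}]D_\mu D_\nu u&\text{in non-divergence form}.\end{cases}
\]
Both $P_j$ and $2^{-j}D_\mu P_j$ have the form $\psi(2^{-j}D)$ with $\psi$ supported in $\Gamma$. So \eqref{eq:comm}, with $r=\sigma_\A$ for $e_j$ and $r=1+\sigma$ for $e_{j,n}$, gives
\begin{equation}\label{eq:err}
\sum_{j\ge1}\Big(2^{j\sigma}\|e_j\|_{L^q}+2^{j(1+\sigma)}\|(e_{j,n})_n\|_{L^q(\ell^2)}\Big)\le C_\chi\|u\|_{H^{2+\sigma-\delta,q}} .
\end{equation}
For each $x$, the map $h\mapsto 2^{j\sigma}P_jh(x)$ is bounded from $H^{\sigma,q}$ to $\C^m$. Applying it to \eqref{eq:spde} shows that $U_j$ solves \eqref{eq:sde} with $a=a_\xi$, $b_n=b_{\xi,n}$ and
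\begin{align*}
F_j&=2^{j\sigma}(P_jf-e_j)-a^{\mu,\nu}(4^{-j}D_\mu D_\nu-\xi_\mu\xi_\nu)\,4^jU_j,\\
2^jG_{j,n}&=2^{j(1+\sigma)}(P_jg_n+e_{j,n})+\ii b_n^\nu(2^{-j}D_\nu-\xi_\nu)\,4^jU_j .
\end{align*}

\emph{Step 2: Absorption at one frequency.} Estimate the first terms of $F_j$ and $2^jG_j$ by \eqref{eq:Pj} and \eqref{eq:err}. For the last terms use the boundedness of the coefficients and Lemma \ref{l:bern}. This yields
\[
\nnn{(F_j)}_t+\nnn{(2^jG_j)}_t\le C_1\varepsilon\,\nnn{(4^jU_j)}_t+C_\chi\big(\|(f,g)\|+\|u\|_{2+\sigma-\delta,t}\big),
\]
where $C_1$ depends only on $d,m,q,K$. The matrices $a_\xi$ and $b_{\xi,n}$ are real, so we may apply \eqref{eq:parab} to $\operatorname{Re}z$ and $\operatorname{Im}z$ and add. Thus Proposition \ref{p:sde} applies with $c=\vartheta/4$ and $L=L(d,m,K)$. Its constant $C_0$ does not depend on $\xi$, $\varepsilon$ or $\chi$. We now fix $\varepsilon=\min\{1,(2C_0C_1)^{-1}\}$ and absorb the first term on the right:
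\begin{equation}\label{eq:one}
\nnn{(2^{j(2+\sigma)}P_ju)}_t=\nnn{(4^jU_j)}_t\le C_\chi\big(\|(f,g)\|+\|u\|_{2+\sigma-\delta,t}\big).
\end{equation}

\emph{Step 3: Summation.} Choose finitely many $\xi_\ell\in\Gamma$ and $\chi_\ell\in C_c^\infty(B(\xi_\ell,\varepsilon))$ with $\sum_\ell\chi_\ell=1$ on $\Gamma$. This choice depends only on $d$ and $\varepsilon$. For $j\ge1$ we have $S_j=\sum_\ell\chi_\ell(2^{-j}D)S_j$, while $\|S_0u\|_{L^q}\lesssim\|u\|_{H^{2+\sigma-\delta,q}}$. Hence \eqref{eq:LP}, the triangle inequality and \eqref{eq:one} give
\[
\|u\|_{2+\sigma,t}\le C\big(\|(f,g)\|+\|u\|_{2+\sigma-\delta,t}\big).
\]
By interpolation, $\|u\|_{2+\sigma-\delta,t}\le\eta\|u\|_{2+\sigma,t}+C_\eta\|u\|_{\sigma,t}$ for every $\eta>0$. Therefore
\begin{equation}\label{eq:low}
\|u\|_{2+\sigma,t}\le C\big(\|(f,g)\|+\|u\|_{\sigma,t}\big).
\end{equation}

\emph{Step 4: Conclusion.} By \eqref{eq:pq} and H\"older's inequality, $L^p(0,t,w_\kappa)\hookrightarrow L^2(0,t)$, uniformly for $t\le T$. Apply $(1-\Delta)^{\sigma/2}$ to the integrated equation, and use \eqref{eq:BDG} together with Minkowski's inequality, which is allowed because $q\ge2$. We obtain
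\begin{align*}
\|u(t)\|_{L^p(\Omega;H^{\sigma,q})}&\lesssim\|f-\A u\|_{L^p(\Omega;L^1(0,t;H^{\sigma,q}))}+\|g+\B u\|_{L^p(\Omega;L^2(0,t;H^{\sigma,q}(\ell^2)))}\\
&\lesssim\|(f,g)\|+\|u\|_{2+\sigma,t} .
\end{align*}
So $y(t)=\E\|u(t)\|_{H^{\sigma,q}}^p$ is bounded, and by \eqref{eq:low},
\[
y(t)\le C\|(f,g)\|^p+CT^\kappa\int_0^ty(t')\,\dd t',\qquad t\in(0,T].
\]
Gronwall's lemma gives $y\le C\|(f,g)\|^p$. Inserting this into \eqref{eq:low} with $t=T$ proves the lemma. \qed

\end{document}
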